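# Confidence and Accuracy in Competing Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian agents with different regression models see the same data, and the one who expects the smallest prediction error wins. Is her confidence justified? We show that an agent who learns the error variance is not overconfident on average, whatever the shape of her prior on the coefficients. With $n$ observations, her expected true prediction error is at most her expected subjective prediction error plus $O(n^{-1/4})$. The bound does not involve the number of covariates, and the posterior need not concentrate. The data may follow any bounded Lipschitz tilt of a Gaussian law. For log-concave priors the comparison holds sample by sample. An auction among $e^{o(n)}$ such agents then selects the most accurate predictor, unless that predictor's prior forces her to be underconfident. Neither log-concavity nor the bound on the number of bidders can be dropped.

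## 1 Introduction

Markets often give control to whoever is most confident. An asset whose return depends on forecasting goes to the bidder who expects to forecast best. Whether this is a good outcome depends on whether confidence tracks accuracy.

Montiel Olea, Ortoleva, Pai and Prat (2022), henceforth MOPP, study this competition among Bayesians who regress an outcome on different covariates. The winner has the lowest *subjective* mean squared prediction error (MSPE). They find that simple models have an advantage when data are scarce, and argue that the holders of these models are overconfident when the truth is complex. They also show that models omitting a relevant variable lose when the sample grows and the models stay fixed.

This leaves open the case in which the sample is substantial but small relative to the complexity of the world. There, priors do not wash out and every model may be wrong. Classical asymptotics give no reason for an agent's opinion of herself to resemble her performance. We show that the two are nevertheless closely tied.

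**The model.** Each agent believes that $y=x'\beta+\epsilon$, with Gaussian noise of unknown variance $s$. Her prior on $\beta$ may omit variables, be discrete, or average over exponentially many submodels. After seeing $n$ observations she has a subjective MSPE $S$, while her predictor has true MSPE $R$. She is *overconfident* if $S<R$.

**Results.** Theorem 1 shows that

$$\mathbb E[R]\le \mathbb E[S]+Cn^{-1/4}.$$

The constant does not depend on the dimension. The prior on $\beta$ is restricted only by a weak scale condition. The substantive requirement is that the agent does not dogmatically resist raising her estimate of the noise.

Theorem 2 treats log-concave priors. Overconfidence by a fixed amount is then exponentially unlikely, and

$$S\approx\max\{R,\ \underline s+V\}.$$

Here $V$ is the agent's uncertainty about her regression function, and $\underline s$ is the smallest noise variance she considers possible. So $V$ can be badly wrong without affecting $S$: her estimate of the noise offsets the mistake until it reaches its floor.

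Theorem 3 draws the consequence for competition. Among subexponentially many log-concave agents, the winner is not overconfident. She also predicts as well as any rival whose floor does not bind. Proposition 1 shows that both conclusions fail with exponentially many bidders, or with just two bidders if one prior is not log-concave.

**Applications.** In this setting, selection on confidence is selection on merit. When a simple, misspecified model beats a richer one whose floor does not bind, it really does predict about as well or better.

**Related Literature.** Consistent estimates of $R$ in high dimensions are known for least squares (Leeb, 2008) and for convex penalized estimators (Bellec, 2023). Posteriors under a wrong prior have been analyzed for Gaussian and for i.i.d. strongly log-concave priors, with dimension proportional to $n$ (Barbier et al., 2021; Sáenz and Sur, 2026). We know of no earlier comparison of $S$ and $R$ for general priors in unrestricted dimension. Section 7 gives details.

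**Outline.** Section 2 presents the model and the identity behind the results. Section 3 gives two examples. Section 4 treats arbitrary priors, and Section 5 the auction. Sections 6–8 cover applications, the literature and limitations. Proofs are in the Appendix.

## 2 Model and Single-Agent Problem

**Data and Data Generating Process.** Agents observe $D_n=(Y,X)$, consisting of $n$ independent draws of $(y,x)\in\mathbb R\times\mathbb R^k$ from a law $\mathbb P$. No relation between $k$ and $n$ is assumed. Put $\Sigma=\mathbb E[xx']$ and $\beta_0=\Sigma^{-1}\mathbb E[xy]$. Choose units so that $\mathbb E(y-x'\beta_0)^2=1$. The true loss of the coefficient $\beta$ is then

$$\ell(\beta)=\mathbb E(y-x'\beta)^2=1+(\beta-\beta_0)'\Sigma(\beta-\beta_0).$$

Fix a constant $K\ge2$.

**Assumption 1.** After an invertible linear change of variables, $(y,x)$ has density $e^U$ relative to the standard Gaussian law, where $|U|\le K$ and $U$ is $K$-Lipschitz.

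The case $U=0$ is the Gaussian linear model with arbitrary covariance. Other choices allow nonlinear regression functions, heteroskedasticity and non-Gaussian covariates.

**Statistical Models and Priors.** An agent believes that $y\mid x\sim\mathcal N(x'\beta,s)$ and has a prior $\pi$ on $(\beta,s)$, which may depend on $n$. She knows the law of $x$, a variant that MOPP also consider. Her *model* $J$ is the set of coefficients that are not almost surely zero under $\pi$. We write $\langle\cdot\rangle$ for her posterior expectation and $\mathbb E$ for the expectation over datasets under $\mathbb P$.

**Assumption 2.**

(a) $s\ge1/K$ almost surely, and $\pi\big(s+\ell(\beta)\le K\big)\ge e^{-n}$.

(b) Given $\beta$, the variance $s$ has a density $\rho(s\mid\beta)$ such that $s^\Lambda\rho(s\mid\beta)$ is nondecreasing on $(0,\infty)$, for some constant $\Lambda$.

Part (a) fixes the scale. It does not require any prior mass near $\beta_0$. Part (b) limits how fast the prior can penalize additional noise. An independent Inverse-Gamma$(a_0,b_0)$ prior, truncated below at $1/K$, satisfies it with $\Lambda=a_0+1$.

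**Subjective and Objective MSPE.** The agent predicts $x'\langle\beta\rangle$. Her subjective and objective MSPE are

$$S=\underbrace{\langle s\rangle}_{\text{model fit}}+\underbrace{\operatorname{tr}\big(\Sigma\operatorname{Cov}_\pi(\beta\mid D_n)\big)}_{\text{model estimation uncertainty }V},\qquad R=\ell(\langle\beta\rangle).$$

The decomposition of $S$ and the names of its terms are from Lemma 1 of MOPP.

### 2.1 Decomposing the Gap between Subjective and Objective MSPE

Let $\xi=Y-X\beta_0$, and define

$$G=[\,\xi,\ X\Sigma^{-1/2}\,]\in\mathbb R^{n\times(k+1)},\qquad v=\big(1,\ \Sigma^{1/2}(\beta_0-\beta)\big)\in\mathbb R^{k+1}.$$

The rows of $G$ are i.i.d. with identity second moment. Moreover $|v|^2=\ell(\beta)$, and the residual vector is $r=Y-X\beta=Gv$. Let $e$ be the first coordinate vector, so that $Ge=\xi$ and $v\cdot e=1$. Put

$$u=\frac rs,\qquad h=\frac{\xi\cdot u}{n},\qquad \kappa=\frac{s-|r|^2/n}{s^2}.$$

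Bars denote posterior means, and $\tilde v=v-\bar v$. Then $R=|\bar v|^2$ and $S=\langle s+|\tilde v|^2\rangle$. The functions

$$f_S=s+v\cdot\tilde v,\qquad f_R=2v\cdot\bar v-|\bar v|^2$$

have posterior means $S$ and $R$.

For matrices, "$:$" and $|\cdot|$ denote the Frobenius inner product and norm. For a matrix field $F(G)$ of the same shape as $G$, define

$$\delta F=\frac1n\Big(F:G-\sum_{i,j}\frac{\partial F_{ij}}{\partial G_{ij}}\Big).$$

**Lemma 1.** *Suppose the prior has compact support in $\{s>0\}$. The fields $F_S=\langle u(f_Se-\tilde v)'\rangle$ and $F_R=\langle u(f_Re-v)'\rangle$ satisfy*

$$\delta F_S=\langle hf_S\rangle-1,\qquad \delta F_R=\langle hf_R\rangle-1+A+3\Gamma,$$

*where*

$$A=\big\langle\kappa\,(s+|\tilde v|^2)\big\rangle,\qquad \Gamma=\frac1n\big|\langle u\tilde v'\rangle\big|^2\ge0.$$

If $\mathbb P$ is Gaussian, integration by parts gives $\mathbb E[\delta F]=0$. We then have the exact identity

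$$\mathbb E\big\langle h(f_S-f_R)\big\rangle=\mathbb E[A]+3\,\mathbb E[\Gamma].\tag{1}$$

Apart from the weight $h$, the left side is $\mathbb E[S-R]$. The term $A$ compares the agent's noise variance with her residuals, and Assumption 2(b) keeps it from being materially negative. The remaining term is a square, whatever the shape of the prior.

The next lemma extends this beyond Gaussian data. Call $F$ *equivariant* if $F(QG)=QF(G)$ for every orthogonal $n\times n$ matrix $Q$. The fields above are equivariant, because the posterior depends on $G$ only through $G'G$.

**Lemma 2.** *Under Assumption 1, let $F$ be equivariant and locally Lipschitz, with $F$ and its derivatives of polynomial growth. For $n\ge2$,*

$$\big|\mathbb E[\delta F]\big|\le \frac{C(K)}n\big(\mathbb E|F|^2\big)^{1/2}.$$

## 3 Confidence and Accuracy: A First Look

Suppose $\mathbb P$ is Gaussian. Consider first an agent with $d<n-2$ covariates and the improper prior $d\beta_J\,ds/s$. Let $\sigma_J^2$ be the lowest true loss in her model. Standard least-squares formulas give

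$$\mathbb E[R]=\sigma_J^2\,\frac{n-1}{n-d-1},\qquad \mathbb E[S]=\frac{n-d}{n-d-2}\,\mathbb E[R].$$

She treats omitted variables as noise, and so she accounts for them correctly.

The second example is informal. Let $\Sigma=I$, let $k$ be far larger than $n$, and give the agent the prior $\beta\sim\mathcal N(0,tI/k)$. She learns almost nothing about $\beta$, so $R\approx\mathbb E y^2$ and $V\approx t$. Thus $V$ reflects only her prior. But she sees $Y$ as roughly $\mathcal N(0,(s+t)I)$, and concludes that $s\approx\max\{\mathbb Ey^2-t,\underline s\}$. Unless the floor binds, the arbitrary number $t$ cancels from $S$.

Both examples rely on an explicit posterior. The results below do not.

## 4 Confidence with Arbitrary Priors

**Theorem 1.** *There are constants $C$ and $n_0$, depending only on $K$, such that under Assumptions 1 and 2, for every $k$ and every $n\ge n_0$,*

$$\mathbb E[R]\le\mathbb E[S]+C\Big(n^{-1/4}+\frac\Lambda n\Big).$$

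The theorem covers spike-and-slab priors, discrete priors and mixtures over all $2^k$ submodels. It applies when $R-1$ and $V$ stay of order one, and when the posterior has many distant modes.

The proof removes the weight $h$ from (1). Sampling fluctuations in $|\xi|$ force $h$ to be nearly constant under the posterior, for every prior. We can therefore divide by it, although its value may vary across datasets.

**Remark 1.** The term $\Lambda/n$ is needed. Take $K=3$, $\beta=\beta_0$ with certainty, and $\rho(s)\propto s^{-an}$ on $[1/3,\infty)$, with $0<a<1$. Then $S\to1/(1+2a)$ while $R=1$.

Some restriction on $\mathbb P$ is needed too. Let $y=x+\epsilon$ with standard Gaussian noise, where $x=\pm n$ with probability $1/(2n^2)$ each and $x=0$ otherwise. An agent who puts probability $3/4$ on $\beta=0$ and $1/4$ on $\beta=1$ almost never learns anything about $\beta$. She has $S\approx19/16$ and $R\approx25/16$.

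## 5 The Winner

An auction selects on realized confidence, so an inequality between expectations does not suffice to describe the winner.

### 5.1 Log-Concave Agents Know Their Own Accuracy

**Definition 1.** A prior is *regular* if it satisfies Assumption 2(a) and the following conditions:

- $\beta$ and $s$ are independent;
- the law of $\beta$ is log-concave, possibly on an affine subspace;
- $s$ is supported on some $[\underline s,\infty)$, where it has a positive $C^1$ density with $|s\rho'(s)/\rho(s)|\le K$.

Examples of laws for $\beta$ include Gaussian and Laplace laws on any subset of covariates, uniform laws on convex bodies, and point masses. Neither smoothness nor strong log-concavity is required of this law.

**Theorem 2.** *For every $\eta>0$ there are $c>0$ and $n_0$, depending only on $K$ and $\eta$, with the following property. Under Assumption 1, for every $k$, every $n\ge n_0$ and every regular prior:*

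*(i) $\mathbb E(R-S-\eta)_+\le e^{-cn}$;*

*(ii) $\mathbb E\big|S-\max\{R,\underline s+V\}\big|\le\eta$;*

*(iii) if $|J|\le(1-\underline s)n$, then $\mathbb E|S-R|\le\eta$.*

A regular agent can thus be materially wrong about herself in only one way. If $\underline s+V$ already exceeds her true error, she is underconfident. Part (iii) rules this out for models of dimension up to $(1-\underline s)n$.

### 5.2 Competition Selects Accurate Models

As in MOPP, $N$ agents bid in a second-price auction for an asset. It pays a constant minus the owner's squared prediction error. Each bids her subjective value, so the winner $w$ minimizes $S_i$. The asset's true expected return is the constant minus $R_w$.

**Theorem 3.** *For every $\eta>0$ there are $c>0$ and $n_0$, depending only on $K$ and $\eta$, with the following property. If Assumption 1 holds, $n\ge n_0$, and $N\le e^{cn}$ bidders have regular priors, then*

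$$\mathbb E(R_w-S_w)_+\le\eta,\qquad \mathbb E[R_w]\le\min_i\mathbb E\max\{R_i,\underline s_i+V_i\}+\eta.$$

*Moreover, $\mathbb E[R_w]\le\mathbb E[R_i]+\eta$ for every bidder with $|J_i|\le(1-\underline s_i)n$.*

No bidder needs a correct model, and none needs to validate her forecasts out of sample.

### 5.3 Competition Can Fail with Many Bidders or Multimodal Priors

Let $y,x_1,\dots,x_k$ be independent standard Gaussians, with $k=\lceil e^{\alpha n}\rceil$. All agents use $\rho(s)\propto s^{-2}$ on $[1/2,\infty)$, independently of $\beta$. There are three kinds of agent.

- *Specialist* $j$ is certain that $x'\beta=x_j$.
- The *agnostic* has the uniform mixture of the specialists' priors.
- The *rival* is certain that $x'\beta=\sqrt{1-\Delta}\,x_1$, so her true MSPE is $2-\Delta$.

All of them satisfy Assumption 2, and all but the agnostic are regular.

**Proposition 1.** *For every sufficiently small $\alpha>0$ there is $\Delta>0$ such that, as $n\to\infty$:*

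*(i) If the specialists and the rival bid, then with probability tending to one, $S_w\le2-2\Delta$ and $R_w=2$.*

*(ii) If only the agnostic and the rival bid, then with probability bounded away from zero, the agnostic wins with $S_w\le2-2\Delta$ and $R_w\ge2-\Delta/2$.*

By (i), the condition $\log N=o(n)$ for a vanishing error in Theorem 3 cannot be relaxed. By (ii), the expectations in Theorem 1 cannot be removed.

## 6 Applications

**Are Simple Models Overconfident?** The conjugate prior in MOPP sets $\beta_J\mid s\sim\mathcal N(0,sI/(\gamma_0|J|))$, with $s$ Inverse-Gamma. Truncate $s$ below, and keep the hyperparameters fixed and the second moments of $y$ and of each covariate bounded. Assumption 2 then holds with $\Lambda=a_0+1+|J|/2$.

Theorem 1 bounds average overconfidence by $C(n^{-1/4}+|J|/n)$, however many variables are omitted. With known $\Sigma$ and under Assumption 1, a complex truth therefore does not make simple models persistently overconfident. Such overconfidence requires a sample that is small in absolute terms.

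**Entry.** Suppose a project is worth $m-R$ and an agent enters when $m>S$. Her loss relative to someone who knows $R$ is at most $|S-R|$, which vanishes in the setting of Theorem 2(iii). Simple models may still be over-represented in new sectors, as MOPP predict, but their holders are then right to enter.

## 7 Related Literature

The question and the auction come from MOPP. Van den Steen (2004) shows how choice under heterogeneous beliefs produces overoptimism, and Proposition 1(i) is an instance of that force. Spiegler (2020) asks when a wrong causal model yields correct forecasts on average, given unlimited data.

Posterior uncertainty about *parameters* can be wrong under misspecification (Kleijn and van der Vaart, 2012) and in infinite dimensions (Freedman, 1999). This is consistent with our results, which concern the sum $\langle s\rangle+V$. Grünwald and van Ommen (2017) report overconfident Bayesian regressions in experiments with data outside Assumption 1. Earlier links between posterior variance and frequentist error include Wahba (1983) for splines and Watanabe (2010) for models of fixed dimension.

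**Relation to Model Selection.** Leeb (2008) shows that, with Gaussian data, generalized cross-validation evaluates very large collections of least-squares models uniformly well. The flat-prior analogue of Theorem 3 is essentially his result. Hastie et al. (2022) treat ridge regression. Bellec (2023) treats convex penalized estimators with $k/n$ bounded, under strong convexity or sparsity conditions. We follow him in integrating by parts in the design matrix. These papers study criteria built to estimate the risk of a point estimator. Our criterion is the agent's own posterior loss, and Theorem 1 needs no convexity.

**Relation to Spin Glasses.** Barbier et al. (2021) and Sáenz and Sur (2026) characterize mismatched posteriors through fixed-point equations. Barbier, Panchenko and Sáenz (2020) prove concentration of overlaps for log-concave measures. We never compute a limiting posterior.

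Lemma 1 belongs to the family of identities of Ghirlanda and Guerra (1998) and Aizenman and Contucci (1998). What is new is a combination that isolates $S-R$ and leaves a square. Obtaining concentration from the existing randomness, without a perturbation, is in the spirit of Chatterjee (2015). The projection argument in Lemma 2 is related to that of Johnson and Barron (2004).

## 8 Discussion and Conclusion

A Bayesian who learns the noise level is protected against systematic overconfidence by her own updating, even when she cannot learn the coefficients. With log-concave priors, the protection survives selection from a subexponentially large population.

The results have limits. Agents know $\Sigma$ and bound the noise variance away from zero. Assumption 1 restricts the joint law, so a growing number of independent non-Gaussian covariates is not covered with a fixed $K$. Theorems 2 and 3 require prior independence of $\beta$ and $s$, which excludes the conjugate family. Finally, we do not claim that the rate $n^{-1/4}$ is optimal, and the results say nothing about very small samples.

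## A Appendix

### A.1 Preliminaries

Unless stated otherwise, the positive constants $c$, $C$ and those in $O(\cdot)$ depend only on $K$. We write $t_-=\max\{-t,0\}$.

A row $z$ of $G$ has density $e^U$ relative to some $\gamma=\mathcal N(0,\Xi)$, with $|U|\le K$. Since $\mathbb E[zz']=I$, we have $e^{-K}I\preceq\Xi\preceq e^KI$. Hence $U$ is $C$-Lipschitz in these coordinates.

We use two standard facts (see Bakry, Gentil and Ledoux, 2014). Here $W_2$ is the quadratic Wasserstein distance and $\mathrm{KL}$ is relative entropy.

**(F1)** If a probability measure $\mu$ is proportional to $e^{-|a|^2/2t}$ times a log-concave measure in $a$, then

$$\operatorname{Var}_\mu f\le t\int|\nabla f|^2d\mu,\qquad W_2^2(\mu',\mu)\le2t\,\mathrm{KL}(\mu'\|\mu).$$

These are the Poincaré and Talagrand inequalities. We also use that linear images of log-concave measures are log-concave.

**(F2)** If $\mathbb P(G\in\mathcal A)\ge1/4$, then $\mathbb P(\operatorname{dist}(G,\mathcal A)>t)\le Ce^{-ct^2}$. This follows from the Gaussian logarithmic Sobolev inequality, its stability under bounded tilts of a single row, tensorization, and Herbst's argument.

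### A.2 Proof of Lemma 1

The likelihood is proportional to $s^{-n/2}e^{-|Gv|^2/2s}$. Writing $\partial_{ij}=\partial/\partial G_{ij}$,

$$\partial_{ij}\langle f\rangle=\langle\partial_{ij}f\rangle-\langle(f-\bar f)u_iv_j\rangle.\tag{2}$$

In particular, $\partial_{ij}\bar v=-\langle\tilde v\,u_iv_j\rangle$.

For scalar or vector functions $p,q$ of the parameters, put $[p,q]=\frac1n\langle up'\rangle:\langle uq'\rangle$. Let $b=v\cdot\bar v$. Since $\partial_{ij}u_i=v_j/s$ and $\kappa=1/s-|u|^2/n$, formula (2) gives, for any vector function $q$,

$$\delta\langle uq'\rangle=\frac1n\langle u\cdot Gq\rangle-\langle\kappa\,v\cdot q\rangle-[q,v]-\frac1n\Big\langle\sum_{i,j}u_i\,\partial_{ij}q_j\Big\rangle.$$

Take in turn $q=v$, $q=\bar v$, and $q=fe$ with $f=f(v,s,\bar v)$. Using $u\cdot r/n=1-\kappa s$, $G\bar v=\langle su\rangle$ and $v\cdot e=1$, we obtain

$$\delta\langle uv'\rangle=1-\langle\kappa(s+|v|^2)\rangle-[v,v],\tag{3}$$

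$$\delta(\bar u\bar v')=[1,\,s+|v|^2-2b]-\langle\kappa b\rangle,\tag{4}$$

$$\delta(\langle uf\rangle e')=\langle(h-\kappa)f\rangle-[f,1]+[\nabla_{\bar v}f,\tilde v].\tag{5}$$

For $f_S=s+|v|^2-b$ we have $\nabla_{\bar v}f_S=-v$. The right side of (5) is therefore

$$\langle(h-\kappa)f_S\rangle-[s+|v|^2-2b,\,1]-[v,v].$$

Adding (4) and subtracting (3) gives $\delta F_S=\langle hf_S\rangle-1$.

For $f_R$ we have $\nabla_{\bar v}f_R=2\tilde v$, $|v|^2-f_R=|\tilde v|^2$, and $[v,v]-[f_R,1]=[\tilde v,\tilde v]=\Gamma$. Subtracting (3) from (5) gives $\delta F_R=\langle hf_R\rangle-1+A+3\Gamma$. ∎

### A.3 Proof of Lemma 2

Let $z_i$ and $F_i$ be the rows of $G$ and $F$. Let $p$ be the Lebesgue density of $z$, and put $\psi(z)=z+\nabla\log p(z)$. Integration by parts and permutation symmetry give

$$\mathbb E[\delta F]=\mathbb E[F_1\cdot\psi(z_1)]=\mathbb E[g(z)\cdot\psi(z)],\qquad g(z)=\mathbb E[F_1\mid z_1=z].$$

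Since $\mathbb E[zz']=I$, integration by parts also shows that $\psi$ is orthogonal in $L^2(\mathbb P)$ to every linear map. As $\psi-\nabla U$ is linear, $\|\psi\|_{L^2(\mathbb P)}\le\|\nabla U\|_{L^2(\mathbb P)}\le C$.

Put $\varepsilon=(\mathbb E|F|^2)^{1/2}/n$. It suffices to show that $g$ is within $C\varepsilon$ of a linear map in $L^2(\gamma)$, because the $L^2(\gamma)$ and $L^2(\mathbb P)$ norms are comparable.

Let $H(z_1,z_2)=\mathbb E[F_1\mid z_1,z_2]$. The variables $H(z_1,z_j)-g(z_1)$, for $2\le j\le n$, are projections of $F_1$ onto mutually orthogonal subspaces. Hence

$$\mathbb E|H(z_1,z_2)-g(z_1)|^2\le\frac{\mathbb E|F_1|^2}{n-1}\le2\varepsilon^2.$$

The same bound holds under $\gamma\otimes\gamma$, up to a constant. Equivariance implies that $g$ is odd and that

$$H\Big(\frac{z_1+z_2}{\sqrt2},\frac{z_1-z_2}{\sqrt2}\Big)=\frac{H(z_1,z_2)+H(z_2,z_1)}{\sqrt2}.$$

This change of variables preserves $\gamma\otimes\gamma$. Therefore

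$$\Big\|g\Big(\frac{z_1+z_2}{\sqrt2}\Big)-\frac{g(z_1)+g(z_2)}{\sqrt2}\Big\|_{L^2(\gamma\otimes\gamma)}\le C\varepsilon.$$

Write $g=\sum_{j\text{ odd}}g_j$ for the Hermite expansion under $\gamma$. Conditioning the last display on $z_1$ gives

$$\sum_{j\text{ odd}}\big(2^{-j/2}-2^{-1/2}\big)^2\|g_j\|^2_{L^2(\gamma)}\le C\varepsilon^2.$$

Thus $\|g-g_1\|_{L^2(\gamma)}\le C\varepsilon$, and $g_1$ is linear. ∎

### A.4 Reduction to Bounded Priors

Let $T=(s+|v|^2)\exp\big(|r|^2/(2ns)\big)$. Then $T\ge s+|v|^2$ and $T\ge|r|^2/(2n)$.

**Lemma 3.** *There is $M=M(K)\ge K+1$ such that, under Assumptions 1 and 2(a), for $n\ge n_0(K)$,*

$$\mathbb E\big\langle T^4\,\mathbf 1\{T>M-1\}\big\rangle\le e^{-n}.$$

*Proof.* Let $L=s^{-n/2}e^{-|r|^2/2s}$ and $Z=\int L\,d\pi$. For each $(v,s)$, comparison with $\gamma$ gives

$$\mathbb E[LT^{n/2}]=(1+|v|^2/s)^{n/2}\big(\mathbb Ee^{-(z\cdot v)^2/4s}\big)^n\le C^n.$$

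Let $\pi_0$ be $\pi$ conditioned on $\{s+|v|^2\le K\}$, and put $q=\frac1n\int|Gv|^2d\pi_0$. Jensen's inequality gives both $Z\ge C^{-n}e^{-Knq/2}$ and $\mathbb Ee^{cnq}\le C^n$. For $t>1$, split according to whether $q>(\log t)/(2K)$. This yields

$$\mathbb E\langle\mathbf 1\{T>t\}\rangle\le C^nt^{-cn}+C^nt^{n/4}t^{-n/2}.$$

Integrating this tail bound proves the claim for $M$ large. ∎

Condition the prior on $\{s\le M,\ |v|^2\le M\}$, and call the result the *truncated* prior. This conditions the posterior on the same set, whose complement lies in $\{T>M\}$. Each of $S,R,V$ changes by at most $C\langle T\mathbf 1\{T>M\}\rangle$, and hence by at most $Ce^{-n}$ in $L^1$.

The truncated prior still satisfies Assumption 2(a), so Lemma 3 applies to it. Under it $S,R\le2M$, and $f_S,f_R$ are bounded by $C$.

### A.5 Proof of Theorem 1

Steps 1–3 concern the truncated prior and do not use Assumption 2(b).

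**Step 1 (The posterior variance of $h$).** Let $\sigma_h^2=\langle(h-\bar h)^2\rangle$. By (2),

$$\nabla\bar h=\frac1n\big\langle ue'+\xi v'/s\big\rangle-\big\langle(h-\bar h)uv'\big\rangle.\tag{6}$$

Consequently

$$\delta(\bar h\,\xi e')=\sigma_h^2+\frac{|\xi|^2-n-1}{n}\,\bar h-\frac{|\xi|^2}{n^2}\langle1/s\rangle.$$

Lemma 3 gives $\mathbb E\bar h^4\le C$. Also $\mathbb E(|\xi|^2-n)^2\le Cn$. Applying Lemma 2 to the field $\bar h\,\xi e'$, we obtain

$$\mathbb E\sigma_h^2\le Cn^{-1/2}.\tag{7}$$

**Step 2 (Weighted identities).** Let $\phi$ be $C$-Lipschitz with $|\phi(0)|\le C$, and let $F$ be $F_S$ or $F_R$. Then $|F|\le C\sqrt{n\langle T\rangle}$, and

$$\phi(\bar h)\,\delta F=\delta\big(\phi(\bar h)F\big)+\frac1nF:\nabla\big(\phi(\bar h)\big).$$

The first term has expectation $O(n^{-1/2})$ by Lemmas 2 and 3. By (6), the second is at most

$$C\langle T\rangle\sigma_h+\frac Cn\big(\langle T\rangle+|\xi|^2/n\big)$$

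in absolute value. Its expectation is $O(n^{-1/4})$ by (7).

Finally, $\langle hf_S\rangle=\bar hS+O(\sigma_h)$ and $\langle hf_R\rangle=\bar hR+O(\sigma_h)$. Lemma 1 therefore gives

$$\mathbb E\big[\phi(\bar h)(\bar hS-1)\big]=O(n^{-1/4}),\tag{8}$$

$$\mathbb E\big[\phi(\bar h)(\bar hR-1+A+3\Gamma)\big]=O(n^{-1/4}).\tag{9}$$

**Step 3 (Dividing by $\bar h$).** Put $\chi(t)=(1-4Mt)_+$ and $\phi(t)=1/\max\{t,1/(4M)\}$. Then $t\phi(t)+\chi(t)=1$.

Where $\chi(\bar h)>0$, we have $\bar hS\le1/2$. So (8) with the weight $\chi$ gives $\mathbb E\chi(\bar h)\le Cn^{-1/4}$. Subtracting (9) from (8), with the weight $\phi$, now yields

$$\mathbb E[S-R]=\mathbb E\big[\phi(\bar h)(A+3\Gamma)\big]+O(n^{-1/4})\ge-C\,\mathbb E\langle\kappa_-\rangle-Cn^{-1/4}.$$

**Step 4 (Learning the variance).** Consider the untruncated posterior of $s$ given $\beta$. We may assume $r\ne0$, since otherwise $\kappa_-=0$. Its density is proportional to the Inverse-Gamma$(n/2+\Lambda-1,\ |r|^2/2)$ density times the nondecreasing function $s^\Lambda\rho(s\mid\beta)$. Note that $\Lambda>1$, because $\rho$ is integrable.

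Hence $|r|^2/s$ is stochastically smaller than $\chi^2_{n+2\Lambda-2}$. Since $s\ge1/K$,

$$\langle\kappa_-\rangle\le K\,\mathbb E\big(\chi^2_{n+2\Lambda-2}/n-1\big)_+\le C\big(n^{-1/2}+\Lambda/n\big).$$

By Lemma 3, truncation at most doubles $\langle\kappa_-\rangle$, except on an event of probability at most $2e^{-n}$. That event contributes an exponentially small amount, by $\kappa_-\le CT$ and Cauchy–Schwarz. Combining this with Step 3 and Section A.4 proves the theorem. ∎

### A.6 Proof of Theorem 2

It suffices to treat the truncated prior. Under it, $v$ has a log-concave law $\nu$ on $\{|v|^2\le M\}$, and $s$ is independent of $v$ and lies in $[\underline s,M]$.

Fix a small $\eta>0$, and take $n$ large in terms of $K$ and $\eta$. Call an event *overwhelming* if it fails with probability at most $e^{-c(K,\eta)n}$. The constants $C$ below do not depend on $\eta$.

Let $\mu_{G,s}\propto e^{-|Gv|^2/2s}\nu$ be the posterior given $s$. Write $h_s,\kappa_s,\bar v_s$ for means under it, and $S_s,R_s,\Gamma_s$ for the corresponding values of $S,R,\Gamma$. For $C_1=C_1(K)$ large, the exponential moment bound used in Lemma 3 shows that

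$$\mathcal G=\Big\{G:\ |\xi|^2+\int|Gv|^2d\nu\le C_1n\Big\}$$

is overwhelming.

The likelihood decreases in $|r|$, so $\int|r|^pd\mu_{G,s}\le\int|Gv|^pd\nu$ for all $p>0$. The same is true with any other prior on the ball in place of $\nu$. Thus $h_s$ and $\kappa_s$ are bounded on $\mathcal G$, and complements of overwhelming events are negligible in the expectations below.

**Step 1 (Residuals are stable).** Under $\mu_{G,s}$, the law of $r$ satisfies (F1) with $t=s$. Hence $\operatorname{Cov}(u)\preceq I/s$. Applying this to each column of $\operatorname{Cov}(u,v)$, and applying the Poincaré inequality to $h$ and $\kappa$, gives

$$\Gamma_s\le C/n,\qquad\text{and on }\mathcal G,\quad\operatorname{Var}_{\mu_{G,s}}(h)+\operatorname{Var}_{\mu_{G,s}}(\kappa)\le C/n.\tag{10}$$

Fix $\tau\in(0,1]$; below it will be a power of $\eta$. Suppose $G\in\mathcal G$ and $\mathrm{KL}(\mu'\|\mu_{G,s})\le C\tau n$. By (F1), the two laws of $Gv$ can be coupled at mean squared distance $C\tau n$. Therefore

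$$\int\big(|h-h_s|+|\kappa-\kappa_s|\big)\,d\mu'\le C\sqrt\tau.\tag{11}$$

Call $(G,s)$ and $(\hat G,\hat s)$ *$\tau$-neighbors* if $G,\hat G\in\mathcal G$, $|G-\hat G|\le\tau\sqrt n$ and $|s-\hat s|\le\tau$. For such pairs,

$$\Big|\frac{|Gv|^2}{2s}-\frac{|\hat Gv|^2}{2\hat s}\Big|\le C\tau\big(n+\min\{|Gv|^2,|\hat Gv|^2\}\big).$$

The symmetrized relative entropy is the integral of this difference against $\mu_{\hat G,\hat s}-\mu_{G,s}$. Thus

$$\mathrm{KL}(\mu_{\hat G,\hat s}\|\mu_{G,s})\le C\tau n.\tag{12}$$

The explicit dependence of $h$ and $\kappa$ on $(G,s)$ changes their means by $O(\tau)$. So (11) shows that $h_s$ and $\kappa_s$ differ by at most $C\sqrt\tau$ between $\tau$-neighbors.

We will use the following *median principle*. Fix $s$ and a set $\mathcal A\subseteq\mathcal G$ of probability at least $3/4$. Suppose a function $\Psi$ differs by at most $a$ between $(G,s)$ and any of its $\tau$-neighbors, whenever $G\in\mathcal A$. Let $m$ be a median of $\Psi(\cdot,s)$. Then, on an overwhelming event, $|\Psi(G,\hat s)-m|\le a$ for all $|\hat s-s|\le\tau$. To see this, apply (F2) to $\mathcal A\cap\{\Psi\le m\}$ and to $\mathcal A\cap\{\Psi\ge m\}$.

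**Step 2 (The norm of $v$ is stable).** Fix $s$, put $\lambda=\eta^4$, and write $\mu=\mu_{G,s}$. Define

$$\mu^\pm\propto e^{\pm\lambda n|v|^2}\mu,\qquad\omega(G)=\int|v|^2d\mu^+-\int|v|^2d\mu^-\ge0.$$

We claim that $\mathbb E\omega\le C\sqrt\lambda$.

Let $h_*$ and $\kappa_*$ be medians of $h_s$ and $\kappa_s$. Both are bounded by $C$. We have $\mathrm{KL}(\mu^\pm\|\mu)\le M\lambda n$. So (11) and the median principle, with $\tau=\lambda$, give

$$\mathbb E\int\big(|h-h_*|+|\kappa-\kappa_*|\big)\,d\mu^\pm\le C\sqrt\lambda.$$

Each $\mu^\pm$ is the posterior for a compactly supported prior with known variance $s$. Lemmas 1 and 2 therefore give, in the obvious notation,

$$h_*\mathbb ES^\pm=1+O(\sqrt\lambda),\qquad h_*\mathbb ER^\pm=1-\kappa_*\mathbb ES^\pm-3\,\mathbb E\Gamma^\pm+O(\sqrt\lambda).$$

The first relation shows that $h_*\ge c$ and $\mathbb ES^+=\mathbb ES^-+O(\sqrt\lambda)$.

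The prior behind $\mu^-$ is log-concave, so $\Gamma^-\le C/n$, as in (10). The prior behind $\mu^+$ need not be log-concave, but $\Gamma^+\ge0$ regardless. Hence $\mathbb ER^+\le\mathbb ER^-+C\sqrt\lambda$. Since $S^\pm+R^\pm=s+\int|v|^2d\mu^\pm$, the claim follows.

**Step 3 (Identities for the realized sample).** By Markov's inequality, $\mathcal A=\{G\in\mathcal G:\omega\le C\sqrt\lambda\}$ has probability at least $3/4$ for a suitable $C$. Put $\tau=\lambda^{3/2}$. Let $G\in\mathcal A$, and suppose $\mathrm{KL}(\mu'\|\mu)\le C\tau n$.

Convexity of the cumulant generating function gives

$$\log\int e^{\pm\lambda n|v|^2}d\mu\le\pm\lambda n\int|v|^2d\mu^\pm.$$

The entropy inequality then gives $\lambda n\int|v|^2d\mu'\le C\tau n+\lambda n\int|v|^2d\mu^+$. Consequently

$$\mathrm{KL}(\mu'\|\mu^-)=\mathrm{KL}(\mu'\|\mu)+\lambda n\int|v|^2d\mu'+\log\int e^{-\lambda n|v|^2}d\mu\le C\tau n+\lambda n\,\omega.$$

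By (F1) with $t=1/(2\lambda n)$, we get $W_2^2(\mu',\mu^-)\le C\tau/\lambda+\omega\le C\eta^2$. This applies to $\mu'=\mu$ as well, so $W_2(\mu',\mu)\le C\eta$.

Together with (12) and Step 1, this shows that the functions

$$\Psi_1=h_sS_s-1,\qquad\Psi_2=h_sR_s-1+\kappa_sS_s$$

satisfy the hypothesis of the median principle with $a=C\eta$. Their expectations are $O(n^{-1/2})$, by Lemmas 1 and 2 and (10). Their medians are therefore $O(\eta)$.

Cover $[\underline s,M]$ by a finite grid of mesh $\tau$. We obtain an overwhelming event $\mathcal E\subseteq\mathcal G$ on which $|\Psi_1|+|\Psi_2|\le C\eta$ for all $s$. On $\mathcal E$, for all $s$,

$$h_s\ge c,\qquad S_s=\frac1{h_s}+O(\eta),\qquad S_s-R_s=\frac{\kappa_s}{h_s^2}+O(\eta).\tag{13}$$

By Lemma 3, we may also require that $\langle\mathbf 1\{s>M-1\}\rangle\le e^{-n/2}$ on $\mathcal E$.

**Step 4 (Part (i)).** Work on $\mathcal E$. Differentiating in $s$ and using (10) shows that $\kappa_s$ is $C$-Lipschitz. The marginal posterior density $p$ of $s$ satisfies $p'/p=\rho'/\rho-n\kappa_s/2$. So, for Lipschitz $\psi$ with $\psi(M)=0$,

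$$\frac n2\langle\psi\kappa_s\rangle=\psi(\underline s)p(\underline s)+\langle\psi'+\psi\rho'/\rho\rangle.$$

Put $\zeta(s)=\min\{1,M-s\}$. Taking $\psi=-\zeta\,(\kappa_s)_-$ gives $\langle\zeta\,(\kappa_s)_-^2\rangle\le C/n$. Taking $\psi=\zeta\,(s-\underline s)$ gives $|\langle\zeta\,(s-\underline s)\kappa_s\rangle|\le C/n$. Since $\zeta=1$ outside a set of negligible posterior mass,

$$\langle(\kappa_s)_-\rangle+\big\langle(s-\underline s)|\kappa_s|\big\rangle\le Cn^{-1/2}.\tag{14}$$

Let $B=\langle|\bar v_s-\bar v|^2\rangle$. Then $S=\langle S_s\rangle+B$ and $R=\langle R_s\rangle-B$. By (13) and (14), $S-R\ge-C\eta$ on $\mathcal E$. This proves (i), after rescaling $\eta$.

**Step 5 (Part (ii)).** The posterior variance of $h_s$ is at most $\sigma_h^2$. On $\mathcal E$, (13) therefore gives $\bar h\ge c$ and

$$\bar hS=1+\bar hB+O(\eta+\sigma_h).$$

Comparing with (8) for $\phi=1$, and using (7), we find $\mathbb EB\le C\eta$.

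On $\mathcal E$ we also have $\langle|R_s-R|\rangle\le C\sqrt B$ and $\langle|S_s-S|\rangle\le B+C(\eta+\sigma_h)$. By (13) and (14), $\langle(s-\underline s)|S_s-R_s|\rangle\le C\eta$. Writing $a=\langle s\rangle-\underline s\ge0$, we conclude that

$$\mathbb E\big[a\,|S-R|\big]\le C\sqrt\eta.\tag{15}$$

Now $S-\max\{R,\underline s+V\}=\min\{S-R,a\}$. Its positive part is at most $\sqrt{a|S-R|}$, and its negative part is $(R-S)_+$. Its expected absolute value is thus at most $C\eta^{1/4}$. This proves (ii), after rescaling $\eta$.

**Step 6 (Part (iii)).** For fixed $s$, formula (5) with $f=1$ reads

$$\delta(\bar ue')=h_s-\frac1s+\frac1n\operatorname{tr}\operatorname{Cov}_{\mu_{G,s}}(u).$$

This covariance has rank at most $|J|$ and norm at most $1/s$. If $|J|\le(1-\underline s)n$, Lemma 2 gives $\mathbb Eh_s\ge\underline s/s-Cn^{-1/2}$.

By the median principle and the same grid, $h_s\ge\underline s/s-C\eta$ for all $s$ on an overwhelming event. Then (13) gives $S_s\le s/\underline s+C\eta$. Since $R\ge1$, we have $S-R\le Ka+B+C\eta$, and so

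$$(S-R)_+^2\le Ka|S-R|+C(B+\eta).$$

Now (15), the bound on $\mathbb EB$ and part (i) give $\mathbb E|S-R|\le C\eta^{1/4}$. Rescaling $\eta$ completes the proof. ∎

### A.7 Proof of Theorem 3

Apply Theorem 2 with $\eta/3$, and let $c'$ be its exponent. If $N\le e^{c'n/2}$ and $n$ is large,

$$\mathbb E(R_w-S_w)_+\le\frac\eta3+\sum_i\mathbb E\Big(R_i-S_i-\frac\eta3\Big)_+\le\frac{2\eta}3.$$

Since $S_w\le S_i$, this gives $\mathbb ER_w\le\mathbb ES_i+2\eta/3$ for every $i$. Parts (ii) and (iii) of Theorem 2 give the two comparisons. ∎

### A.8 Proof of Proposition 1

Fix a coefficient vector whose residual sum of squares is $t\ge n$. The posterior of $s$ given this vector is Inverse-Gamma$(n/2+1,\ t/2)$, conditioned on $s\ge1/2$. The conditioning event has probability $1-o(1)$, uniformly in $t\ge n$. So the posterior mean of $s$ is $(1+o(1))t/n$, and the marginal likelihood is proportional to $(1+o(1))t^{-n/2-1}$. In particular, the rival's subjective MSPE converges in probability to $2-\Delta$.

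**Part (i).** Let $t_j=|Y-X_j|^2$, with order statistics $t_{(1)}\le t_{(2)}\le\cdots$. Each $t_j$ is distributed as $2\chi_n^2$. For small $\alpha$, a union bound gives $t_{(1)}\ge n$ with probability tending to one.

Given $Y$, we can write $t_j=(|Y|-Z_j)^2+W_j$, where the variables $Z_j\sim\mathcal N(0,1)$ and $W_j\sim\chi^2_{n-1}$ are all independent. Choosing the index that maximizes $Z_j$ shows that

$$t_{(1)}/n\le(1-\sqrt{2\alpha})^2+1+o_{\mathbb P}(1).$$

Define $\Delta$ by $4\Delta=1-(1-\sqrt{2\alpha})^2$. Then $n\le t_{(1)}\le(2-3\Delta)n$ with probability tending to one. Every specialist has $R=2$, so (i) follows.

**Part (ii).** Condition on $Y$ with $|Y|^2\le2n$, and let $\Phi$ be the distribution function of $t_j$. For $Z\sim\mathcal N(0,I_n)$, differentiating under a dilation of the ball gives

$$2t\,\Phi'(t)=\mathbb E\big[(n-|Z|^2-Y\cdot Z)\,\mathbf 1\{|Y+Z|^2\le t\}\big]\le\frac n4\Phi(t)+e^{-cn}.$$

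The inequality holds for large $n$, with an absolute constant $c$, by Gaussian and chi-squared tail bounds. Take $2\alpha<c$. Then $t\,\Phi'(t)\le\frac n4\Phi(t)$ whenever $\Phi(t)\ge e^{-2\alpha n}$.

The variables $\theta_j=\Phi(t_{(j)})$ are uniform order statistics, and $\theta_1\ge e^{-2\alpha n}$ with probability tending to one. On that event, integrating the last inequality gives

$$(t_{(1)}/t_{(j)})^{n/2}\le(\theta_1/\theta_j)^2.$$

The ratios $\theta_1/\theta_j$ are jointly distributed as $E_1/(E_1+\dots+E_j)$, for independent standard exponentials $E_i$. The series $\sum_{j\ge2}(E_2+\dots+E_j)^{-2}$ is almost surely finite and is independent of $E_1$. So, for each $\varepsilon>0$, the event $\sum_{j\ge2}(\theta_1/\theta_j)^2\le\varepsilon$ has probability bounded away from zero.

On the intersection of these events, the agnostic's posterior weights satisfy

$$\sum_{j\ge2}p_{(j)}\le2\varepsilon,\qquad\sum_{j\ge2}p_{(j)}t_{(j)}\le2\varepsilon\,t_{(1)}.$$

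Therefore $R=1+\sum_jp_j^2\ge2-4\varepsilon$ and $V=1-\sum_jp_j^2\le4\varepsilon$. It follows that

$$S\le(1+o(1))(1+2\varepsilon)(2-3\Delta)+4\varepsilon.$$

With $\varepsilon=\Delta/10$, we get $R\ge2-\Delta/2$ and, for large $n$, $S\le2-2\Delta$. The agnostic then outbids the rival, except on an event of vanishing probability. ∎
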